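\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Tc}{\Theta_{\rm cr}}
\newcommand{\Tl}{\Theta_{\rm lap}}

\begin{document}
\title[Sharp large deviations for quadratic maps]{Sharp large deviations for almost every stochastic quadratic map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study large deviations of quadratic maps with respect to their absolutely continuous invariant measures. For Lebesgue almost every parameter admitting such a measure we prove the level 2 large deviation principle, and we find the exact asymptotics of the deviation probabilities, prefactor included, for every H\"older observable and every interior level. For Collet-Eckmann maps we give a necessary and sufficient condition for the large deviation principle with the free energy rate function. If the critical orbit recurs sub-exponentially, the condition can be tested on that orbit alone, and no other rate function can occur.
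\end{abstract}
\maketitle

\section{Introduction}
Consider the quadratic maps $f=f_a\colon x\mapsto1-ax^2$, $0<a\leq2$. We call $a$ \emph{stochastic} if $f$ has an invariant probability measure $\mu$ on $[-1,1]$ that is absolutely continuous with respect to the Lebesgue measure $|\cdot|$. Such parameters form a set of positive measure \cite{J,BC}. The measure $\mu$ is unique. Its support $X$ consists of intervals $X_0,\dots,X_{p-1}$ with disjoint interiors which $f$ permutes cyclically, $0\in\operatorname{int}X_0$, and $f^p$ is topologically exact on each $X_i$ (see \cite[Chap.~V]{MS} and \cite[Sect.~1.1]{CRT}). Under $\mu$ the orbit of $x$ is a stationary process. We ask how unlikely it is that the empirical distribution $\delta_x^n=\frac1n\sum_{j<n}\delta_{f^jx}$ is far from $\mu$.

Let $\mathcal M$ be the space of Borel probability measures on $X$ with the weak topology, and $\mathcal M_f$ the set of invariant ones. Write $\nu(\varphi)=\int\varphi\,d\nu$. The free energy is $F(\nu)=h(\nu)-\nu(\log|Df|)$ on $\mathcal M_f$, where $h(\nu)$ is the entropy, and $F=-\infty$ elsewhere. Let $I$ be the largest lower semi-continuous function below $-F$. We say that \emph{the large deviation principle (LDP) holds for $(f,\mu)$ with rate function $I$} if
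$$\varliminf_{n\to\infty}\frac1n\log\mu\{\delta_x^n\in\mathcal G\}\geq-\inf_{\mathcal G}I,\qquad
\varlimsup_{n\to\infty}\frac1n\log\mu\{\delta_x^n\in\mathcal K\}\leq-\inf_{\mathcal K}I$$
for all open $\mathcal G$ and closed $\mathcal K$ in $\mathcal M$, and likewise for any other lower semi-continuous rate function.

Put $c_j=f^j0$ and $L(t)=\frac12\log|Df^t(c_1)|$. We use three conditions on the critical orbit:
\begin{itemize}
\item[(CE)] $\varliminf_{t\to\infty}L(t)/t>0$;
\item[(D)] if $t_j\to\infty$ and $\delta_0^{t_j}\to\nu$, then $-F(\nu)<\varliminf_jL(t_j)/t_j$;
\item[(SR)] $\lim_{t\to\infty}\frac1t\log|c_t|=0$.
\end{itemize}
The Collet-Eckmann condition (CE) implies that $a$ is stochastic \cite[Chap.~V]{MS}. Avila and Moreira proved that almost every stochastic parameter satisfies (CE) and (SR) \cite{AM1}, and also $\delta_0^t\to\mu$ \cite{AM2}. Since $F(\mu)=0$ \cite{L}, all three conditions hold for almost every stochastic parameter.

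For a function $\varphi$ on $X$ write $S_k^l\varphi=\sum_{j=k}^{l-1}\varphi\circ f^j$ and $S_n=S_0^n$. For $\varphi\in C(X)$ put
$$P(\varphi)=\sup_{\nu\in\mathcal M_f}\big(F(\nu)+\nu(\varphi)\big),\qquad Z_n(\varphi)=\int e^{S_n\varphi}d\mu.$$
Given a H\"older continuous $\Phi\colon X\to\mathbb R^d$, put $\mathcal R=\{\nu(\Phi)\colon\nu\in\mathcal M_f\}$,
$$\Lambda(\beta)=P(\beta\cdot\Phi),\qquad q(b)=-\sup\{F(\nu)\colon\nu\in\mathcal M_f,\ \nu(\Phi)=b\}.$$

\begin{thmA}
Let $f$ satisfy {\rm(CE)} and {\rm(D)}, as it does for Lebesgue almost every stochastic parameter. Then the LDP holds for $(f,\mu)$ with rate function $I$.

Moreover, let $\Phi\colon X\to\mathbb R^d$ be H\"older continuous and $b\in\operatorname{int}\mathcal R$. There is a unique $\beta\in\mathbb R^d$ with $\nabla\Lambda(\beta)=b$, the matrix $H=\nabla^2\Lambda(\beta)$ is positive definite, and there are numbers $C_n=C_{n+p}>0$ such that
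\begin{equation}\label{local}
\mu\{S_n\Phi-nb\in B\}\sim\frac{C_n\,e^{-nq(b)}}{(2\pi n)^{d/2}\sqrt{\det H}}\int_Be^{-\beta\cdot x}dx
\end{equation}
for every bounded Borel set $B\subset\mathbb R^d$ with $|B|>0$ and $|\partial B|=0$. If $d=1$ and $b>\mu(\Phi)$, then $\beta>0$ and
\begin{equation}\label{tail}
\mu\{S_n\Phi\geq nb\}\sim\frac{C_n}{\beta\sqrt{2\pi nH}}\,e^{-nq(b)}.
\end{equation}
Both formulas hold locally uniformly in $b$.
\end{thmA}

No non-lattice assumption is needed, and $f$ may be renormalizable. The next two theorems describe what happens at the remaining Collet-Eckmann parameters. Throughout the paper, $\psi$ stands for $\varphi-P(\varphi)$. Let $\mathcal P_t$ be the set of \emph{laps} of $f^t$, that is, of maximal subintervals of the $X_i$ on which $f^t$ is monotone. Define
\begin{align*}
\Tl(\varphi)&=\varlimsup_{t\to\infty}\frac1t\max_{\omega\in\mathcal P_t}\Big(\max_{0\leq k\leq l\leq t}\sup_\omega S_k^l\psi+\log|\omega|\Big),\\
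\Tc(\varphi)&=\varlimsup_{t\to\infty}\frac1t\Big(\max_{0\leq k\leq l\leq t}S_k^l\psi(0)-L(t)\Big),
\end{align*}
and $\Theta=\min\{\Tl,\Tc\}$. These quantities are Lipschitz in $\varphi$ for the supremum norm. They involve single orbit segments and no summation.

\begin{thmB}
Let $f$ satisfy {\rm(CE)}.
\begin{itemize}
\item[(a)] For $\varphi\in C(X)$, $\frac1n\log Z_n(\varphi)\to P(\varphi)$ if and only if $\Tl(\varphi)\leq0$. This is the case if $\Tc(\varphi)\leq0$.
\item[(b)] The LDP holds for $(f,\mu)$ with rate function $I$ if and only if $\Tl\leq0$ on $C(X)$.
\item[(c)] Let $\Phi$ be H\"older continuous, $\operatorname{int}\mathcal R\neq\emptyset$ and $\Theta(\beta\cdot\Phi)<0$. Then $\Lambda$ is analytic near $\beta$, $H$ is positive definite, and \eqref{local} holds at $b=\nabla\Lambda(\beta)$. So does \eqref{tail} if $d=1$ and $\beta>0$.
\end{itemize}
\end{thmB}

\begin{thmC}
Let $f$ satisfy {\rm(CE)} and {\rm(SR)}. For every $\varphi\in C(X)$,
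\begin{equation}\label{formula}
\log Z_n(\varphi)=nP(\varphi)+\Delta_n(\varphi)+o(n),
\end{equation}
where $\Delta_n(\varphi)=\max\{S_k^l\psi(0)-L(l)\colon0\leq k\leq l\leq k+n\}$. The following are equivalent:
\begin{itemize}
\item[(i)] the LDP holds for $(f,\mu)$ with some rate function;
\item[(ii)] the LDP holds for $(f,\mu)$ with rate function $I$;
\item[(iii)] if $k_j\geq0$, $n_j\to\infty$ and $\delta^{n_j}_{c_{k_j}}\to\nu$, then $I(\nu)\leq\varliminf_jL(k_j+n_j)/n_j$.
\end{itemize}
\end{thmC}

Our starting point is the theorem of Chung and Takahasi \cite{CT1}. It asserts (ii) for the positive measure set of parameters near $2$ such that
\begin{equation}\label{BCcond}
\begin{gathered}
|Df^n(c_1)|\geq2^{9n/10}\ \text{ and }\ |c_n|\geq e^{-\sqrt n/100}\ \text{ for all }n\geq1,\\
\text{and $f$ is topologically mixing on }[c_2,c_1].
\end{gathered}
\end{equation}
Theorem A gives this conclusion, in sharper form, at almost every stochastic parameter. Theorem C shows that the statement in \cite{CT1} needs an additional hypothesis, namely (iii):

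\begin{cor}
There are parameters arbitrarily near $2$ which satisfy \eqref{BCcond} but not {\rm(iii)}. For them the LDP for $(f,\mu)$ fails.
\end{cor}

Later work replaced $\mu$ by the Lebesgue measure. For that reference measure the LDP was proved in \cite{CT2} for Benedicks-Carleson maps, by Chung, Rivera-Letelier and Takahasi \cite{CRT} for all topologically exact maps with non-flat critical points, and by Takahasi and Tsujii \cite{TT} for all $S$-unimodal maps with non-flat critical point. We use the theorem of \cite{CRT} below. Its authors raise the question whether the LDP for $\mu$ holds for all Collet-Eckmann quadratic maps, and Theorems B and C determine when it does. The other results for $\mu$ that we know of \cite{KN,MN,RY} give the exponential rate at levels near the mean. Formulas such as \eqref{tail} go back to Bahadur and Ranga Rao \cite{BR}, and are known for uniformly hyperbolic systems, see e.g.\ \cite{W}.

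The two reference measures differ for the following reason. Under (SR), an interval around $0$ of length about $e^{-L(l)}$ follows the critical orbit up to time $l$. By invariance, its $k$-th image has at least comparable $\mu$-measure. So the stationary process can start in the middle of the critical orbit, and $\Delta_n$ is the best gain from doing so. The critical itinerary is also what drives the phase transitions in \cite{CR} and the bimodal counterexample in \cite{TT}.

The asymptotic formulas are deduced from the following statement, in which $C^\alpha$ is the Banach space of complex $\alpha$-H\"older functions on $X$, $0<\alpha\leq1$.

\begin{prop}
Let $f$ satisfy {\rm(CE)}, and let $\varphi\in C^\alpha$ be real with $\Theta(\varphi)<0$.
\begin{itemize}
\item[(a)] The function $P$ extends holomorphically to a neighborhood of $\varphi$ in $C^\alpha$. There are $\theta>0$ and holomorphic functions $C_n=C_{n+p}$ with $C_n(\varphi)>0$ such that, uniformly for $\phi$ near $\varphi$,
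$$Z_n(\phi)=C_n(\phi)e^{nP(\phi)}+O(e^{n(P(\varphi)-\theta)}).$$
\item[(b)] Let $\chi\in C^\alpha$ be real, and suppose that $\nu\mapsto\nu(\chi)$ is not constant on $\mathcal M_f$. Then $\frac{d^2}{dz^2}P(\varphi+z\chi)|_{z=0}>0$, and for some $\theta>0$ we have $Z_n(\phi)=O(e^{n(P(\varphi)-\theta)})$ uniformly for $\phi$ near $\varphi+i\chi$.
\end{itemize}
\end{prop}

The proof uses an induced map on a nice couple of intervals, as in Przytycki and Rivera-Letelier \cite{PR}. The main step is Lemma \ref{tails}, which bounds the tail of the return time when the potential acts only during an arbitrary window of the excursion. For this we cut long excursions into blocks which follow the critical orbit, by a real version of the shrinking neighborhoods of Przytycki \cite{P} and Graczyk and Smirnov \cite{GS}. We then solve an operator renewal equation of the kind introduced in dynamics by Sarig \cite{S}.

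Sect.~2 contains the construction and the tail estimate, Sect.~3 the proof of the proposition, and Sect.~4 the proofs of the theorems and the corollary. We do not treat stochastic maps that fail (CE), and we do not know whether (i) implies (ii) without (SR).

\section{Preliminary estimates and constructions}
From now on $f$ satisfies (CE) and is regarded as a map of $\mathbb R$. We write $y_j=f^jy$, $B(x,\sigma)=(x-\sigma,x+\sigma)$, and $\|\cdot\|$ for the supremum norm. A \emph{pull-back} of an interval by $f^n$ is a component of its preimage. Constants $C,c>0$ do not depend on times or points. Unless stated otherwise, they may depend on the potential and on the interval $V$ chosen below.

\subsection{Known facts}
We use the following four facts.

(K) \emph{Koebe principle} \cite[Chap.~IV.1]{MS}. Let $f^n|J$ be a diffeomorphism and $J'\subset J$, and suppose both components of $f^nJ\setminus f^nJ'$ have length at least $\tau|f^nJ'|$. Then the distortion of $f^n$ on $J'$ is at most $(1+1/\tau)^2$. For the inverse $g$, the Lipschitz constant of $\log|Dg|$ on $f^nJ'$ is at most $2/(\tau|f^nJ'|)$.

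(S) \emph{Shrinking of pull-backs.} There are $C_0,\eta,\gamma>0$ and $\sigma_0\in(0,1)$, depending only on $f$, such that for $x\in X$, $\sigma\leq\sigma_0$ and $n\geq0$, every pull-back of $B(x,\sigma)$ by $f^n$ has length at most $C_0\sigma^\gamma e^{-\eta n}$. For $\sigma=\sigma_0$ this is a consequence of (CE), see \cite{PRS}. The general case follows because $f^jB(x,\sigma)\subset B(f^jx,\sigma_0)$ when $8^j\sigma\leq\sigma_0$.

(L) \emph{The LDP for Lebesgue measure} \cite{CRT}. With Lebesgue measure on $X_0$ in place of $\mu$, the LDP holds with rate function $I$. This function is convex, and $-\log4\leq F\leq0$ on $\mathcal M_f$. (For $p>1$, apply \cite{CRT} to $f^p|X_0$ and push forward by $\nu\mapsto\frac1p\sum_{j<p}f^j_*\nu$.) By Varadhan's lemma, exactness and convex duality,
\begin{equation}\label{leb}
\int_Je^{S_n\psi}dx=e^{o(n)},\qquad I(\nu)=\sup_{\varphi\in C(X)}\big(\nu(\varphi)-P(\varphi)\big)
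\end{equation}
for every non-degenerate interval $J\subset X_0$.

(U) Every compact interval $J$ contains, for each $n$, a subinterval which $f^n$ maps homeomorphically onto $f^nJ$, and diffeomorphically on the interior. For $n=1$ this holds because $f$ is even, and the general case follows by induction.

\subsection{The induced map}\label{induced}
Take a periodic orbit in $X$ which passes near $0$ and is disjoint from the critical orbit, and let $v_0$ be its distance from $0$. Some point of $(-v_0,v_0)$ is eventually mapped onto it. Let $\pm v$, $v>0$, be the last iterate of this point in $(-v_0,v_0)$. Put
$$\hat v=\min\{v_0,2v\},\qquad V=(-v,v),\qquad\hat V=(-\hat v,\hat v).$$
Then $v$ can be made arbitrarily small, and $f^nv\notin\hat V$ for all $n\geq1$. Hence a pull-back of $\hat V$ by $f^n$, $n\geq1$, which meets $V$ is contained in $V$. We always assume $6v\leq\sigma_0$ and $B(0,2v+C_0v^\gamma)\subset X_0$.

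Call $W\subset V$ \emph{good of order $r\geq1$} if $f^rW=V$ and $f^r$ maps an interval $\hat W\supset W$ diffeomorphically onto $\hat V$. Then $\hat W\subset V$, and $p$ divides $r$. Suppose that good intervals $W,W'$ of orders $r<r'$ intersect. Then $f^r\hat W'$ is a pull-back of $\hat V$ meeting $V$. So $\hat W'\subset W$, and $f^rW'$ is good. Conversely, $f^r|W$ pulls good intervals back to good intervals.

On each maximal good interval let $R$ be its order and $\hat f=f^R$. Put $R=\infty$ on the rest of $V$. By the above, the good intervals are exactly the domains of the branches of the iterates $\hat f^j$, $j\geq1$.

Let $g_W\colon\overline V\to\overline W$ be the inverse branch of a good interval of order $r$. By (K) and (S), $|Dg_W|\asymp|W|$, the functions $\log|Dg_W|$ are uniformly Lipschitz, and $|D(f^j\circ g_W)|\leq Ce^{-\eta(r-j)}$ for $0\leq j\leq r$. Therefore
\begin{equation}\label{dist}
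|S_k^l\phi(g_Wx)-S_k^l\phi(g_Wx')|\leq C\|\phi\|_{C^\alpha}|x-x'|^\alpha\qquad(0\leq k\leq l\leq r).
\end{equation}

For the rest of this section $\varphi$ is real and H\"older continuous. Give a good interval of order $r$ the weight $w(W)=|W|\sup_We^{S_r\psi}$. Let $\Xi_j$ be the total weight of the branches of $\hat f^j$.

\begin{lemma}\label{Xi}
$\sup_j\Xi_j<\infty$.
\end{lemma}
\begin{proof}
Let $\Xi_j(s)$ be the same sum with weights $e^{-sr}w(W)$, $s>0$. Good intervals of equal order are disjoint, so \eqref{dist} and \eqref{leb} give
$$\sum_j\Xi_j(s)\leq C\sum_ne^{-sn}\int_Ve^{S_n\psi}dx<\infty.$$
Bounded distortion gives $\Xi_{ij}(s)\geq(\Xi_j(s)/C)^i$ with $C$ independent of $s$. Hence $\Xi_j(s)\leq C$. Now let $s\to0$.
\end{proof}

\subsection{Orbits which avoid the base}
Put
$$K_n(\psi)=\sup_{x\in X}\sum_y\frac{e^{S_n\psi(y)}}{|Df^n(y)|},$$
where the sum is over all $y\in X$ with $y_n=x$ and $y_0,\dots,y_{n-1}\notin V$.

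\begin{lemma}\label{avoid}
$K_n(\psi)$ decays exponentially. In particular, so does $K_n(0)$.
\end{lemma}
\begin{proof}
Since $K_n$ is submultiplicative, it suffices to show $\sum K_n<\infty$. By (S), choose $\sigma\leq\sigma_0/2$ so that all pull-backs of the intervals $B(x,2\sigma)$, $x\in X$, are shorter than $\hat v-v$ and than every $X_i$. Choose $N$ so that every interval in $X$ of length at least $\min\{\sigma,v\}$ covers any given $X_i$ within $N$ iterates.

For each $n\geq1$ fix $x$ at which the sum is at least $K_n/2$, and let $y$ occur in this sum. As $\hat v-v\leq v$, the pull-back of $B(x,2\sigma)$ containing $y$ is diffeomorphic. The point $y$ cuts the pull-back of $B(x,\sigma)$ in two, and one of the two open halves, say $Y$, lies in some $X_i$. By (K) and (S), $|Df^n|\asymp|Df^n(y)|$ and $S_n\psi=S_n\psi(y)+O(1)$ on $Y$. At most one of $Y,\dots,f^{n-1}Y$ meets $V$. Indeed, the closure of such an interval contains $v$ or $-v$, so the closures of the later ones meet the complement of $\hat V$, and they are too short to reach $V$.

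By (U) there are $j,j'\leq N$ and a good interval $W$ of order $j+n+j'$ with $f^jW\subset Y$. It satisfies $w(W)\geq ce^{S_n\psi(y)}/|Df^n(y)|$. It returns to $V$ at most $2N+2$ times up to its order, so it is a branch of $\hat f^k$ for some $k\leq2N+2$. The triple $(W,j,j')$ determines $n$ and $y$. Hence $\sum_{n\geq1}K_n\leq C\sum_{k\leq2N+2}\Xi_k<\infty$. The last assertion is the case $\varphi=0$, since $P(0)=0$.
\end{proof}

\subsection{Decomposition into critical blocks}
Let $y\in X$ with $y_0,\dots,y_{t-1}\neq0$. Denote by $\rho_t(y)$ the largest $\rho$ such that $f^t$ maps a neighborhood of $y$ diffeomorphically onto $B(y_t,\rho)$, and put $\rho_0=\infty$. Since $f\leq1$, and $|Df|\leq8$ on $[-2,2]$,
\begin{equation}\label{rho}
\rho_{t+1}(y)\leq ay_t^2,\qquad\rho_{t+1}(y)\leq8\rho_t(y)
\end{equation}
whenever $y_t\neq0$ as well.

\begin{lemma}\label{block}
For such $y$ and $t\geq1$ there is $m\in[1,t]$ for which the following holds, with $z=y_{t-m}$, $\sigma=|y_t-c_m|$ and $D=9m^4$:
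\begin{itemize}
\item[(a)] $\rho_t(y)\leq\sigma\leq2\rho_t(y)$, and $f^m$ maps an interval $A\ni z$ with endpoint $0$ diffeomorphically onto $B(y_t,\sigma)$;
\item[(b)] $z^2\leq2D\sigma|c_m|e^{-2L(m)}$ and $|Df^m(z)|\geq D^{-1}(\sigma/|c_m|)^{1/2}e^{L(m)}$;
\item[(c)] $\rho_{t-m}(y)\geq|z|/(8D)$.
\end{itemize}
\end{lemma}
\begin{proof}
The numbers $\rho^{(m)}=\rho_m(y_{t-m})$ do not increase with $m$. Choose $m\in[1,t]$ minimizing $\frac m{m+1}\rho^{(m)}$. Then
$$\rho_t(y)\leq\rho^{(m)}\leq2\rho_t(y),\qquad\rho^{(m-1)}\geq(1+m^{-2})\rho^{(m)}.$$
Let $A$ be the pull-back of $B(y_t,\rho^{(m)})$ containing $z$. As $\rho^{(m-1)}>\rho^{(m)}$, the only possible obstruction to enlarging $A$ is that $0$ is an endpoint. So $\sigma=\rho^{(m)}$, and (a) holds.

By (K) with $\tau=1/(2m^2)$, the distortion of $f^{m-1}$ on $fA$ is at most $D$. The interval $[fz,c_1]$ has length $az^2$, and its image under $f^{m-1}$ has length $\sigma$. Hence $|Df^{m-1}|$ on $fA$ is within a factor $D$ of $\sigma/(az^2)$, and also of $|Df^{m-1}(c_1)|=e^{2L(m)}/(2a|c_m|)$. This gives the first inequality in (b). For the second, bound $|Df^{m-1}(fz)|$ below by $D^{-1}$ times the geometric mean of these two numbers, and multiply by $2a|z|$.

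For $x\in A$ with $|x|\leq2|z|$ we have $|Df^m(x)|\leq4D\sigma/|z|\leq8D\rho_t(y)/|z|$. So the pull-back of $B(y_t,\rho_t(y))$ at $z$ contains $B(z,|z|/(8D))$. This proves (c).
\end{proof}

Let $M$ be a large integer. By (CE) we may assume
\begin{equation}\label{M}
\sup_{m\geq M}756\,m^4e^{-2L(m)}<1,\qquad\sum_{m\geq M}162\,m^6e^{-L(m)}<1.
\end{equation}
Choose $v$ so small that $|c_j|>7v$ for $1\leq j<M$. Then choose $\delta\in(0,v)$ with $36m^4e^{-2L(m)}\delta<v^2$ for all $m\geq1$. Let $\mathcal C_t$ be the set of strings $(m_1,\dots,m_s)$ of positive integers with sum $t$ such that $m_i\geq M$ for $i<s$.

Call $y\in V$ a \emph{chain of length $t\geq1$} if $t<R(y)$, if $y_0,\dots,y_{t-1}\neq0$, and if either $y_t\in V$ or $\rho_t(y)<\delta$.

\begin{lemma}\label{chain}
To each chain $y$ of length $t$ one can assign $(m_1,\dots,m_s)\in\mathcal C_t$ so that, with $t_i=m_1+\dots+m_i$:
\begin{itemize}
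\item[(a)] $|y_{t_{i-1}+j}-c_j|\leq C_0e^{-\eta(m_i-j)}$ for $0\leq j\leq m_i$;
\item[(b)] $|y_t-c_{m_s}|\geq\rho_t(y)$ and
$$|Df^t(y)|\geq|y_t-c_{m_s}|^{1/2}\prod_{i=1}^s\frac{e^{L(m_i)}}{81m_i^6};$$
\item[(c)] at most $2^s$ chains have a given string and a given point $y_t$.
\end{itemize}
\end{lemma}
\begin{proof}
Apply Lemma \ref{block} at time $t$. We claim $z\in V$. If $y_t\in V$, then $t<R(y)$ forces $\rho_t(y)<3v$. So $\sigma\leq6v$ and $|c_m|\leq7v$, whence $m\geq M$. Lemma \ref{block}(b) and \eqref{M} now give $z^2<v^2$. If $\rho_t(y)<\delta$, the same inequality follows from the choice of $\delta$.

So either $m=t$, or $y$ is a chain of length $t-m$ with $y_{t-m}\in V$, and we repeat. This produces the string. Each block has $\sigma\leq6v\leq\sigma_0$, so (a) follows from (S). The map $f^{m_i}$ is monotone between $0$ and $y_{t_{i-1}}$, so $y_{t_i}$ determines $y_{t_{i-1}}$ up to sign. This gives (c).

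Let $\sigma_i,D_i$ be the numbers attached to the $i$-th block. For $i<s$, Lemma \ref{block}(a),(c) give $\sigma_i\geq|y_{t_i}|/(8D_{i+1})$. Hence $|c_{m_i}|\leq|y_{t_i}|+\sigma_i\leq9D_{i+1}\sigma_i$. Multiplying the derivative bounds of Lemma \ref{block}(b), and using $|c_{m_s}|\leq1$ and $3D_i^{3/2}=81m_i^6$, we obtain (b).
\end{proof}

\begin{lemma}\label{ae}
$R<\infty$ Lebesgue almost everywhere on $V$.
\end{lemma}
\begin{proof}
The set of points of $X$ which avoid $V$ for $n$ steps has measure at most $2K_n(0)$. So almost every point visits $V$ infinitely often. By Lemma \ref{chain}(b),(c) and a change of variables, the set $\{y\in V\colon t<R(y),\ y_t\in V\}$ has measure at most
$$\sum_{\mathcal C_t}\int_V|x-c_{m_s}|^{-1/2}dx\,\prod_{i=1}^s162\,m_i^6e^{-L(m_i)}.$$
This is summable in $t$ by \eqref{M} and (CE). Apply the Borel-Cantelli lemma.
\end{proof}

\subsection{Weighted tails of the return time}
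Define
$$\Sigma_r^n=\max_{\substack{0\leq k\leq l\leq r\\ l-k\leq n}}\ \sum_{W}|W|\sup_We^{S_k^l\psi},$$
where $W$ runs over the branches of $\hat f$ with $R=r$. For $t\geq1$ let $\Gamma_t^n$ be the supremum of
$$S_k^l\psi(y)-\log|Df^t(y)|$$
over all chains $y$ of length $t$ with $\rho_t(y)\geq\delta/8$, and all $0\leq k\leq l\leq t$ with $l-k\leq n$. Put $\Gamma_0^n=0$.

\begin{lemma}\label{tails}
Let $\varepsilon>0$. If $M$ is large enough, there are $C,\eta'>0$ such that for all $r,n,t$,
\begin{align}
\Sigma_r^n&\leq C\sum_{t=0}^{r-1}\exp\big(-\eta'(r-t)+\varepsilon t+\Gamma_t^n\big),\label{Sig}\\
\Gamma_t^n&\leq C+\min\big\{n\|\psi\|-\eta t,\ (\Theta(\varphi)+\varepsilon)t\big\}.\label{Gam}
\end{align}
\end{lemma}
\begin{proof}
Let $W$ be a branch with $R=r$, and let $y\in W$ be the point with $y_r=0$. Its term in $\Sigma_r^n$ is at most $Ce^{S_k^l\psi(y)}/|Df^r(y)|$. Let $t'$ be the last time before $r$ at which $y$ is in $V$. Let $t+1$ be the first time after $t'$ with $\rho_{t+1}(y)\geq\delta$. Since $\rho_r(y)\geq\hat v$, we have $t<r$. Either $t=0$, or $y$ is a chain of length $t$. By \eqref{rho}, $\rho_t(y)\geq\delta/8$ and $y_t^2\geq\delta/2$. Also $y_{t+1},\dots,y_{r-1}\notin V$.

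Fix $t$ and sum backwards from $y_r=0$. The window $[k,l)$ cuts $[t+1,r)$ into at most three parts. So the sum over $y_{t+1}$ is bounded by a product $K_{n_1}(0)K_{n_2}(\psi)K_{n_3}(0)$ with $n_1+n_2+n_3=r-t-1$. By Lemma \ref{avoid} this is at most $Ce^{-\eta'(r-t)}$. There are at most two choices of $y_t$, each of bounded weight. If $\sum_{m\geq M}2e^{-\varepsilon m}<1$, then by Lemma \ref{chain}(c) there are at most $\sum_{\mathcal C_t}2^s\leq Ce^{\varepsilon t}$ choices of $y$ for each $y_t$. Each has weight at most $e^{\Gamma_t^n}$. This proves \eqref{Sig}.

Now let $y,k,l$ be as in the definition of $\Gamma_t^n$. By (K), the pull-back of $B(y_t,\delta/16)$ containing $y$ has length at least $c/|Df^t(y)|$. By (S) this length is at most $C_0v^\gamma e^{-\eta t}$, and so the pull-back lies in $X_0$, hence in a lap. These two facts give the first bound in \eqref{Gam}, and the second with $\Tl$ in place of $\Theta$.

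Finally, let $[k_i,l_i)\subset[0,m_i)$ be the part of the window $[k,l)$ in the $i$-th block, translated by $-t_{i-1}$, with $k_i=l_i=0$ if this part is empty. By Lemma \ref{chain}(a), replacing this block by the critical orbit changes the Birkhoff sum by at most a constant depending only on $f$ and $\varphi$. For large $M$, Lemma \ref{chain}(b) therefore gives
\begin{equation}\label{blocks}
S_k^l\psi(y)-\log|Df^t(y)|\leq C+\sum_{i=1}^s\Big(S_{k_i}^{l_i}\psi(0)-L(m_i)+\frac\varepsilon2m_i\Big).
\end{equation}
For large $M$, each term with $m_i\geq M$ is at most $(\Tc(\varphi)+\varepsilon)m_i$. Only the last block can be shorter, and it then contributes a bounded amount.
\end{proof}

\section{Proof of the proposition}

\subsection{The renewal equation}
Let $\mathcal H$ be the space of complex $\alpha$-H\"older functions on $\overline V$. By Lemma \ref{ae} and bounded distortion, $\hat f$ has a positive Lipschitz invariant density $h_0$ \cite[Chap.~V.2]{MS}. By Lemma \ref{tails} with $n=0$ and $\varepsilon<\eta$, the tail of $R$ is exponential. Normalizing $h_0$ and using the uniqueness of $\mu$, we have
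$$\mu=\sum_{k\geq0}f^k_*\big(h_01_{\{R>k\}}dx\big).$$
In particular $\mu\geq c\,dx$ on $V$. By invariance and exactness, the same holds on $X$. With \eqref{leb} this gives
\begin{equation}\label{lower}
\log Z_n(\psi)\geq-o(n).
\end{equation}

For $\phi\in C^\alpha$ and $u\in\mathcal H$, let $U_ju$ be the sum of $|Dg_W|\,(ue^{S_j\phi})\circ g_W$ over all good intervals of order $j$, and let $U_0$ be the identity. Let $T_j$ be the corresponding sum over the branches of $\hat f$ with $R=j$. Put
\begin{gather*}
A_i=\sum_{R(W)\geq i}|Dg_W|\,\big(h_0\exp S_{R(W)-i}^{R(W)}\phi\big)\circ g_W\qquad(i\geq1),\\
B_ku=\int_{\{R>k\}}ue^{S_k\phi}dx,\qquad E_n=\sum_{k\geq0}\int_{\{R>k+n\}}h_0e^{S_k^{k+n}\phi}dx,
\end{gather*}
where $W$ runs over branches of $\hat f$. Decomposing according to the last return of $\hat f$ up to time $n$, we get
\begin{equation}\label{renew1}
\int_Vue^{S_n\phi}dx=\sum_{j+k=n}B_kU_ju.
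\end{equation}
Decomposing the formula for $\mu$ according to the time $i=R-k$ left until the first return, we get
\begin{equation}\label{renew2}
Z_n(\phi)=E_n+\sum_{i=1}^n\int_VA_ie^{S_{n-i}\phi}dx=E_n+\sum_{i+j+k=n}B_kU_jA_i.
\end{equation}

\begin{lemma}\label{upper}
Let $\varphi$ be real and H\"older, $\kappa=1+2\|\psi\|/\eta$ and $0<\varepsilon<\eta/4$. For $M$ as in Lemma \ref{tails},
\begin{equation}\label{up}
\log Z_n(\psi)\leq\varepsilon\kappa n+\max_{0\leq t\leq\kappa n}\Gamma_t^n+o(n).
\end{equation}
Consequently, $\frac1n\log Z_n(\varphi)\to P(\varphi)$ for every $\varphi\in C(X)$ with $\Theta(\varphi)\leq0$.
\end{lemma}
\begin{proof}
Take $\phi=\psi$. Both $E_n$ and $\|A_i\|$, $i\leq n$, are at most $C\sum_rr\Sigma_r^n$. So \eqref{renew2}, \eqref{leb} and \eqref{Sig} give
$$Z_n(\psi)\leq e^{o(n)}\sum_{t\geq0}(t+1)e^{\varepsilon t+\Gamma_t^n}.$$
For $t>\kappa n$ the exponent is at most $C-\eta t/4$, by \eqref{Gam}. This proves \eqref{up}. The number $\kappa$ does not depend on $\varepsilon$ or $V$. Hence \eqref{Gam} yields
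$$\varlimsup_{n\to\infty}\frac1n\log Z_n(\psi)\leq\kappa\max\{\Theta(\varphi),0\}.$$
This inequality extends to $C(X)$ by uniform approximation. Combine it with \eqref{lower}.
\end{proof}

\subsection{A cohomological equation}
The next lemma replaces the usual non-lattice assumption. It rests on the connectedness of $X_0$.

\begin{lemma}\label{cohom}
Let $\chi\in C(X)$ be real. Suppose that a continuous function $w\colon\overline V\to\{|z|=1\}$ satisfies $w\circ\hat f=e^{iS_R\chi}w$ on every branch of $\hat f$. Then $\nu\mapsto\nu(\chi)$ is constant on $\mathcal M_f$, with value in $\frac{2\pi}p\mathbb Z$.
\end{lemma}
\begin{proof}
We have $w\circ f^r=e^{iS_r\chi}w$ on every good interval of order $r$. By (U), choose $V'\subset\overline V$ and $N$ such that $f^N\colon V'\to X_0$ is a homeomorphism. Define a continuous function $\tilde w$ on $X_0$ by $\tilde w(f^Ny)=e^{iS_N\chi(y)}w(y)$, $y\in V'$.

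Let $J$ be any open interval in $X_0$ on which $f^p$ is a diffeomorphism. By (U), $f^pJ$ contains a diffeomorphic pull-back of $\hat V$ by some $f^r$. Take $x\in J$ with $f^px$ in this pull-back and $f^{p+r}x\in V$. The points $y,y'\in V'$ with $f^Ny=x$ and $f^Ny'=f^px$ lie in good intervals of orders $N+p+r$ and $N+r$ respectively. Computing $w(f^{p+r}x)$ from $y$ and from $y'$, we obtain
$$\tilde w(f^px)=e^{iS_p\chi(x)}\tilde w(x).$$
Such points $x$ are dense, so this identity holds on $X_0$. Write $\tilde w=e^{iu}$ with $u$ real and continuous. Then $S_p\chi+u-u\circ f^p$ is continuous with values in $2\pi\mathbb Z$, hence constant. Every $\nu\in\mathcal M_f$ has the form $\frac1p\sum_{j<p}f^j_*\nu_0$ with $\nu_0$ an $f^p$-invariant probability measure on $X_0$. Integrating against $\nu_0$ proves the lemma.
\end{proof}

\subsection{The spectrum of the induced operator}
Let $\varphi$ be as in the proposition. Subtracting a constant, we assume $P(\varphi)=0$, so that $\psi=\varphi$. Take $\varepsilon$ with $\Theta(\varphi)+2\varepsilon<0$. Lemma \ref{tails} gives $\Sigma_r^r\leq Ce^{-3\theta_0r}$ for some $\theta_0>0$. By \eqref{dist}, the norms of $T_n$, $A_n$, $B_n$ and $E_n$ with respect to $\mathcal H$ are therefore $O(e^{-\theta_0n})$. This is uniform for $\phi$ in bounded subsets of $C^\alpha$ with $\|\operatorname{Re}\phi-\varphi\|<\theta_0$, and all four depend holomorphically on $\phi$. Put
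$$T(\phi,\zeta)=\sum_{n\geq1}\zeta^nT_{pn},\qquad|\zeta|<e^{p\theta_0}.$$
For small $\zeta$ we have
\begin{equation}\label{resolvent}
\sum_{n\geq0}\zeta^nU_{pn}=(1-T(\phi,\zeta))^{-1}.
\end{equation}

Bounded distortion gives $\Xi_j\asymp\lambda^j$ for some $\lambda>0$. For real $\chi\in C^\alpha$, it also gives the Doeblin-Fortet inequality
$$\|T(\varphi+i\chi,1)^ju\|_{\mathcal H}\leq C\lambda^j\big(e^{-\alpha\eta j}\|u\|_{\mathcal H}+\|u\|\big).$$
We recall its standard consequences for maps with full branches (see \cite{AD,HH}). The operator $T(\varphi+i\chi,1)$ has spectral radius at most $\lambda$, and essential spectral radius less than $\lambda$. For $\chi=0$, the number $\lambda$ is a simple eigenvalue, and the rest of the spectrum lies in a smaller disc. The eigenfunction $e_0$ is positive. The Markov operator $Qu=T(\varphi,1)(e_0u)/(\lambda e_0)$ has a stationary measure $\hat\nu$, which is $\hat f$-invariant and charges every good interval. By Lemma \ref{ae}, it has full support in $\overline V$.

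We claim that $\lambda=1$. Lemma \ref{Xi} gives $\lambda\leq1$. If $\lambda<1$, then \eqref{resolvent} would be holomorphic in a disc of radius larger than $1$ for $\phi=\varphi$. By \eqref{renew1}, $\int_Ve^{S_n\varphi}dx$ would then decay exponentially, contradicting \eqref{leb}.

\begin{lemma}\label{invert}
Let $\chi\in C^\alpha$ be real and $|\zeta|\leq1$. If $1-T(\varphi+i\chi,\zeta)$ is not invertible, then $\zeta e^{ip\nu(\chi)}=1$ for every $\nu\in\mathcal M_f$.
\end{lemma}
\begin{proof}
Write $\zeta=|\zeta|e^{ip\xi}$. Replacing $\chi$ by $\chi+\xi$, we may assume $0\leq\zeta\leq1$. Since $R\geq p$, the Doeblin-Fortet inequality shows that the spectral radius is at most $\zeta$. So $\zeta=1$, and $1$ is an eigenvalue. Thus $Q(e^{iS_R\chi}w)=w$ for some $w\neq0$, and $|w|\leq Q|w|$. If $|w|$ is maximal at $x$, it is then maximal at $g_Wx$ for every good $W$. These points are dense by Lemma \ref{ae}, so $|w|$ is constant. By strict convexity, $w\circ\hat f=e^{iS_R\chi}w$ on every branch. Apply Lemma \ref{cohom}.
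\end{proof}

\subsection{Asymptotics of the moment generating function}
We prove part (a). Near $(\varphi,1)$ the operator $T(\phi,\zeta)$ has a simple holomorphic eigenvalue, whose $\zeta$-derivative at $(\varphi,1)$ is $\hat\nu(R)/p>0$. By the implicit function theorem, this eigenvalue equals $1$ exactly when $\zeta=e^{-p\tilde P(\phi)}$, where $\tilde P$ is holomorphic and $\tilde P(\varphi)=0$.

By Lemma \ref{invert} with $\chi=0$, the operator $1-T(\varphi,\zeta)$ is invertible at all other points of the closed unit disc. By compactness there is $\theta\in(0,\theta_0/2)$ with the following property for all $\phi$ near $\varphi$. The only singularity of \eqref{resolvent} in $|\zeta|\leq e^{2p\theta}$ is a simple pole at $e^{-p\tilde P(\phi)}$, and \eqref{resolvent} is uniformly bounded on the boundary circle. Cauchy's formula gives
$$U_n=e^{n\tilde P(\phi)}\Pi(\phi)+O(e^{-2\theta n})\quad\text{if }p\mid n,$$
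while $U_n=0$ for other $n$. Here $\Pi$ is holomorphic, and $\Pi(\varphi)u=p\,e_0\,\hat\nu(u/e_0)/\hat\nu(R)$. Substituting this in \eqref{renew2}, we obtain the formula in (a) with $\tilde P$ in place of $P$, and
$$C_n(\phi)=\sum_{i+k\equiv n\ (\mathrm{mod}\ p)}e^{-(i+k)\tilde P(\phi)}B_k\Pi(\phi)A_i.$$
For $\phi=\varphi$ all terms are positive, because $R$ is unbounded near $0$. So $C_n(\varphi)>0$. For real $\phi$ near $\varphi$, the number $\tilde P(\phi)$ is real and $\Theta(\phi)<0$. Hence $\tilde P(\phi)=P(\phi)$ by Lemma \ref{upper}.

Now let $\chi$ be as in (b). By Lemma \ref{invert}, $1-T(\varphi+i\chi,\zeta)$ is invertible for all $|\zeta|\leq1$. So \eqref{resolvent} is holomorphic and bounded on a larger disc, uniformly for $\phi$ near $\varphi+i\chi$. Cauchy's formula and \eqref{renew2} give the exponential bound.

To compute the second derivative, add a constant to $\chi$ so that $\hat\nu(S_R\chi)=0$. Then $u=\sum_{j\geq1}Q^j(S_R\chi)$ belongs to $\mathcal H$, and $\chi^*=S_R\chi+u-u\circ\hat f$ satisfies $Q\chi^*=0$. Adding a coboundary to the induced potential does not change the eigenvalue. Differentiating the eigenvalue equation twice therefore gives
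$$\hat\nu(R)\,\frac{d^2}{dz^2}P(\varphi+z\chi)\Big|_{z=0}=\int(\chi^*)^2d\hat\nu.$$
If this vanished, then $\chi^*=0$ on every branch by continuity. Lemma \ref{cohom} with $w=e^{iu}$ would make $\nu(\chi)$ constant, contrary to the assumption. This completes the proof of the proposition. \qed

\section{Proofs of the theorems}

\subsection{Proof of Theorem B}
Lemma \ref{upper} proves the sufficiency statements in (a). Conversely, suppose $\Tl(\varphi)>0$. The laps of $f^t$ shrink uniformly as $t\to\infty$, so $S_k^l\psi$ varies by $o(t)$ on each of them. Hence there are $\theta>0$ and, for infinitely many $t$, a lap $\omega$ and a window $[k,l)\subset[0,t)$ with $|\omega|\inf_\omega e^{S_k^l\psi}\geq e^{\theta t}$. Then $n=l-k\to\infty$, and by invariance
$$Z_n(\psi)=\int e^{S_k^l\psi}d\mu\geq ce^{\theta t}\geq ce^{\theta n}.$$
This proves (a).

The lower bound of the LDP always holds, by (L) and $\mu\geq c\,dx$. If $\frac1n\log Z_n\to P$ on $C(X)$, then the upper bound follows from \cite[Theorem 4.5.3]{DZ}, the compactness of $\mathcal M$ and \eqref{leb}. Conversely, the LDP with rate function $I$ implies this convergence by Varadhan's lemma. So (b) follows from (a).

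For (c), note that $\nu\mapsto\nu(\xi\cdot\Phi)$ is non-constant for every $\xi\neq0$. By the proposition, $\Lambda$ is analytic near $\beta$ and $H$ is positive definite. The function $q$ is convex and bounded on $\mathcal R$, and its Legendre transform is $\Lambda$. Near $\beta$ the map $\nabla\Lambda$ is open and takes values in $\mathcal R$. So $b\in\operatorname{int}\mathcal R$ and $q(b)=\beta\cdot b-\Lambda(\beta)$.

To obtain local uniformity as well, let $\beta_n\to\beta$ and $b_n=\nabla\Lambda(\beta_n)$. Let $\pi_n$ be the law of $S_n\Phi-nb_n$ under the probability measure $e^{\beta_n\cdot S_n\Phi}\mu/Z_n(\beta_n\cdot\Phi)$. Its characteristic function is
$$\hat\pi_n(\xi)=e^{-in\xi\cdot b_n}\frac{Z_n((\beta_n+i\xi)\cdot\Phi)}{Z_n(\beta_n\cdot\Phi)}.$$
By part (a) of the proposition, $\hat\pi_n(\xi/\sqrt n)\to e^{-\xi\cdot H\xi/2}$, and $|\hat\pi_n(\xi)|\leq Ce^{-cn|\xi|^2}+Ce^{-cn}$ for small $\xi$. By part (b), $\hat\pi_n$ is exponentially small on compact subsets of $\mathbb R^d\setminus\{0\}$. Let $g$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion and dominated convergence give
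$$n^{d/2}\pi_n(g)\to\frac{\int g\,dx}{(2\pi)^{d/2}\sqrt{\det H}},\qquad\sup_{n,x}n^{d/2}|\pi_n(g(\cdot-x))|<\infty.$$
Fix such a $g>0$. Apply the first relation to the functions $g(x)e^{i\xi\cdot x}$ and use L\'evy's continuity theorem. It follows that $n^{d/2}\pi_n$ converges vaguely to $(2\pi)^{-d/2}(\det H)^{-1/2}dx$. By the second relation, these measures are uniformly bounded on unit cubes. Finally,
$$\mu\{S_n\Phi-nb_n\in B\}=Z_n(\beta_n\cdot\Phi)e^{-n\beta_n\cdot b_n}\int_Be^{-\beta_n\cdot x}d\pi_n(x),$$
and the factor before the integral is asymptotic to $C_n(\beta_n\cdot\Phi)e^{-nq(b_n)}$. This proves \eqref{local}. If $d=1$ and $\beta>0$, the bound on unit intervals allows $B=[0,\infty)$, which gives \eqref{tail}. \qed

\subsection{Proof of Theorem A}
We show that $\Tc(\varphi)<0$ for every $\varphi\in C(X)$. Take times $t$ and windows $[k,l)$ which realize $\Tc(\varphi)$. Passing to a subsequence, we may assume that the empirical distributions of the critical orbit on $[0,k)$, $[k,l)$, $[l,t)$ converge to $\nu_1,\nu_2,\nu_3$, and that the relative lengths converge to $\theta_1,\theta_2,\theta_3$. Terms with $\theta_i=0$ are omitted below, and the other $\nu_i$ are invariant. Then $\delta_0^t\to\nu=\sum\theta_i\nu_i$. As $F$ is affine and non-positive on $\mathcal M_f$,
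$$\frac1tS_k^l\psi(0)\to\theta_2\nu_2(\psi)\leq-\theta_2F(\nu_2)\leq-F(\nu).$$
Now (D) gives $\Tc(\varphi)<0$.

Theorem B therefore yields the LDP, and its part (c) applies to every $\beta$. Since $F$ is bounded on $\mathcal M_f$, we have $\Lambda(\beta)=\max_{b'\in\mathcal R}\beta\cdot b'+O(1)$. So for $b\in\operatorname{int}\mathcal R$ the strictly convex function $\Lambda(\beta)-\beta\cdot b$ tends to infinity with $|\beta|$, and has a unique critical point. Also $\Lambda(\beta)\geq\beta\cdot\mu(\Phi)$ with equality at $0$, so $\nabla\Lambda(0)=\mu(\Phi)$. Thus $\beta>0$ if $d=1$ and $b>\mu(\Phi)$. \qed

\subsection{Proof of Theorem C}
Assume (SR). We have $\Delta_n\geq0$, and by (CE) the maximum defining $\Delta_n$ is attained with $l\leq Cn$. All terms of \eqref{formula}, divided by $n$, are uniformly Lipschitz in $\varphi$. So for \eqref{formula} and for the next lemma it suffices to consider Lipschitz functions $\varphi$.

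\begin{lemma}\label{slow}
The following estimates hold:
\begin{itemize}
\item[(a)] $L(l)-L(k)\geq\frac\eta2(l-k)-o(l)$, uniformly in $0\leq k\leq l$;
\item[(b)] $S_l\psi(0)\leq L(l)+o(l)$;
\item[(c)] $\log Z_n(\psi)\geq\Delta_n(\varphi)-o(n)$.
\end{itemize}
\end{lemma}
\begin{proof}
Fix $\varepsilon>0$, let $l$ be large and put $\sigma=e^{-\varepsilon l}$. Constants in this proof do not depend on $\varepsilon$. By (SR), $C_0\sigma^\gamma<\min_{1\leq j\leq l}|c_j|$. So the pull-backs of $B(c_{l+1},\sigma)$ along $c_1,\dots,c_l$ are diffeomorphic. Now (K) and (S) give $|Df^{l-k}(c_{k+1})|\geq c\sigma e^{\eta(l-k)}$, which implies (a).

Let $J\subset X_0$ be the pull-back of $B(c_{l+1},\sigma/2)$ by $f^{l+1}$ containing $0$. By (K), $|Df^l|\asymp e^{2L(l)}$ on $fJ$. Hence
$$|J|\asymp\sigma^{1/2}e^{-L(l)},\qquad\sup_J|Df^{l+1}|\leq Ce^{L(l)},\qquad|f^{l+1}J|=\sigma/2.$$
By (S), $S_k^l\psi=S_k^l\psi(0)+O(1)$ on $J$. Comparing $\int_Je^{S_l\psi}dx$ with \eqref{leb} over $X_0$ gives (b).

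By (S) and exactness, $f^{l+j}J=X_0$ for some $1\leq j\leq C\varepsilon l$. So $f^{l+j}$ pushes Lebesgue measure on $J$ to a measure of density at least $c4^{-j}e^{-L(l)}$ on $X_0$. Let $k\leq l$ and $n'=n-(l-k)\geq0$. Using the invariance of $\mu$ and $S_{n'}\psi\circ f^l\geq S_{n'}\psi\circ f^{l+j}-2j\|\psi\|$, we get
$$Z_n(\psi)\geq c\int_Je^{S_k^{k+n}\psi}dx\geq c\,e^{S_k^l\psi(0)-L(l)-Cj}\int_{X_0}e^{S_{n'}\psi}dx.$$
Take the maximizing window, for which $l\leq Cn$. If $l\geq\sqrt n$, this inequality and \eqref{leb} give (c). Otherwise $\Delta_n=o(n)$, and (c) follows from \eqref{lower}.
\end{proof}

For the upper bound in \eqref{formula} we use \eqref{blocks}. At most one block has $k_i>0$. For that block Lemma \ref{slow}(a) gives $S_{k_i}^{l_i}\psi(0)-L(m_i)\leq\Delta_n+o(m_i)$. For every other block, Lemma \ref{slow}(a),(b) bound this quantity by $o(m_i)$. So $\Gamma_t^n\leq\Delta_n+\varepsilon t+C$ if $M$ is large. Insert this in \eqref{up} and let $\varepsilon\to0$. This proves \eqref{formula}.

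\medskip
\noindent\emph{Equivalence of {\rm(ii)} and {\rm(iii)}.} By \eqref{formula} and Theorem B, (ii) holds if and only if $\Delta_n(\varphi)=o(n)$ for all $\varphi$. In that case any sequence as in (iii) satisfies $\nu(\psi)\leq\varliminf L(k_j+n_j)/n_j$ for all $\varphi$, and (iii) follows from \eqref{leb}. Conversely, suppose $\Delta_n(\varphi)\geq\theta n$ along a subsequence, with $\theta>0$. The lengths $n_j\leq n$ of the maximizing windows tend to infinity. Along a further subsequence their empirical distributions converge to some $\nu$. Then $I(\nu)\geq\nu(\psi)\geq\theta+\varlimsup L(k_j+n_j)/n_j$, so (iii) fails.

\medskip
\noindent\emph{Proof that {\rm(i)} implies {\rm(ii)}.} By Varadhan's lemma, $P_\mu(\varphi)=\lim\frac1n\log Z_n(\varphi)$ exists for every $\varphi\in C(X)$. It is convex and continuous, and $P_\mu\geq P$. Suppose that $g=P_\mu(\varphi)-P(\varphi)>0$ for some $\varphi$. Replacing $\varphi$ by a nearby multiple, we may assume that $z\mapsto P_\mu(z\varphi)$ is differentiable at $z=1$.

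Let $[k_n,l_n)$ attain $\Delta_n(\varphi)=gn+o(n)$. Since $\Delta_{l_n-k_n}=\Delta_n$, we have $l_n-k_n=n+o(n)$. Using this window as a competitor for $\Delta_n(z\varphi)$ in \eqref{formula}, we find for every real $z$ that
$$P_\mu(z\varphi)-P_\mu(\varphi)\geq\frac{z-1}nS_{k_n}^{l_n}\varphi(0)+o(1).$$
By differentiability, $\frac1nS_{k_n}^{l_n}\varphi(0)$ converges. So for some number $u$,
\begin{equation}\label{linear}
S_{k_n}^{l_n}\psi(0)=un+o(n),\qquad L(l_n)=(u-g)n+o(n).
\end{equation}
By (CE), $u>g$.

Given a large integer $l$, take $n=\lfloor L(l)/(u-g)\rfloor$, which is comparable to $l$. Then $L(l_n)=L(l)+o(l)$, and Lemma \ref{slow}(a) forces $l_n=l+o(l)$. Thus $k_n\leq(1-\theta)l$ for a fixed $\theta>0$. By \eqref{linear}, the function $e(l)=S_l\psi(0)-ul$ satisfies $e(l)=e(k_n)+o(l)$. Since $e(l)=O(l)$, we get
$$\varlimsup_{l\to\infty}\frac{|e(l)|}l\leq(1-\theta)\varlimsup_{l\to\infty}\frac{|e(l)|}l,$$
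and so $e(l)=o(l)$. Lemma \ref{slow}(b) now gives $L(l_n)\geq ul_n-o(n)\geq un-o(n)$, which contradicts \eqref{linear}. Hence $P_\mu=P$, and (ii) holds by Theorem B. The converse implication is trivial. \qed

\subsection{Proof of the corollary}
Let $N$ be large, and prescribe the signs of $c_1,c_2,\dots$ as
$$+\,(-)^N\,w_1w_2\cdots,\qquad w_j=(+-)^{j!}(+)^{20\cdot j!}.$$
This sequence is non-periodic and maximal among its shifts in the kneading order. So it is realized by some parameter $a$ \cite[Chap.~II.4]{MS}, and $a\to2$ as $N\to\infty$.

For $a$ near $2$, an orbit in $[-1,1]$ with no two consecutive negative terms stays in a fixed compact set $K\subset(-1,1)\setminus\{0\}$. On $K$, the derivative of $f$ in the metric $|dx|/\sqrt{1-x^2}$ lies between $1.99$ and $2.01$, since it equals $2$ for $a=2$. We have $c_j\in K$ for $j>N$. For $1\leq j\leq N$ we have $c_{j+1}<0$, hence $|Df(c_j)|>2\sqrt a$. Moreover $|c_j|\to1$ as $N\to\infty$ for each fixed $j$. For large $N$ these facts give the two inequalities in \eqref{BCcond}, as well as
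$$\tau=\inf_{j\geq1}|c_j|>0,\qquad L(t)\leq\tfrac t2\log2.01+O(1).$$
If $p>1$, the sign of $c_{jp+i}$, $0<i<p$, would not depend on $j$. For $p\geq4$ the word $+--$ would then recur, and for $p\leq3$ we would have $c_{p+1}>0$. So $p=1$, and \eqref{BCcond} holds.

Let $x_*$ be the positive fixed point. The final run of plus signs in $w_j$ is a window of length $n=20\cdot j!$ which starts at $k=n/10+o(n)$. Its empirical distribution tends to $\delta_{x_*}$, and
$$\varlimsup L(k+n)/n\leq0.55\log2.01<0.39.$$
It remains to show that $I(\delta_{x_*})\geq\log|Df(x_*)|$, for the latter is at least $\log1.99>0.68$.

Let $\nu_j\in\mathcal M_f$ tend to $\delta_{x_*}$. Then $\nu_j\{x<0\}\to0$. Since the partition by signs is a generator, $h(\nu_j)\to0$. Fix a small $\delta_0<\tau/2$. A point with $0<|x|<\delta_0$ stays within $\tau/2$ of the critical orbit at the times $1,\dots,m(x)$, where $m(x)\geq\max\{2,c\log(1/|x|)\}$. During this stretch it avoids $(-\delta_0,\delta_0)$, and it is negative at least $m(x)/22$ times. Along any orbit these stretches are disjoint, so by invariance
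$$\int_{|x|<\delta_0}\log\frac1{|x|}\,d\nu_j\leq C\nu_j\{x<0\}\to0.$$
Thus $F(\nu_j)\to-\log|Df(x_*)|$. So (iii) fails, and Theorem C completes the proof. \qed

\end{document}
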